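\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\Delta_{\Gamma}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Stable patterns in convex domains]
{Stable patterns from bulk--surface coupling in convex domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Casten--Holland and Matano, a scalar reaction--diffusion
equation with no-flux conditions has no stable non-constant steady state in a
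convex domain. We consider the corresponding question for a substance that
diffuses in the domain and reacts on its boundary. In the plane,
counterexamples were recently found by Cabr\'e, C\'onsul and Kurzke. We prove
that the theorem fails for boundary reactions in every dimension, and that it
fails generically. For any balanced bistable reaction, an open and dense set of
convex domains carries as many stable patterns as we wish, for a suitable
reaction strength. Smooth and uniformly convex examples exist arbitrarily
$C^{1,\alpha}$-close to the ball, which itself has no stable pattern, and the
location of the two phases can be prescribed. The patterns are held in place by
the flux through the bulk, which repels phase boundaries from shallow ridges of
the surface.
\end{abstract}

\maketitle

\section{Introduction}
A polarized cell keeps a non-uniform distribution of molecules over long times,
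although diffusion acts to level it. It is natural to ask how few ingredients
suffice for this. For one reacting substance in a convex cell the classical
answer is negative. Casten and Holland \cite{CaHo78} and Matano \cite{Ma79}
proved that every stable steady state of $\pd_tu=\Delta u+f(u)$ with no-flux
conditions in a convex domain is constant, whatever $f$ is. The same holds if
reaction and diffusion both take place on a closed convex surface, since its
Ricci curvature is nonnegative \cite{FaSiVa13}. Stable patterns are therefore
usually attributed to several interacting species or to a non-convex shape.

In many signaling processes, however, the reaction is confined to the membrane
while transport uses the whole cell. R\"atz and R\"oger \cite{RaRo14} showed
that this coupling is itself a source of symmetry breaking. They solve the bulk
equation in a ball by separation of variables. What remains is a non-local flux
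law on the membrane, and this flux produces an instability that lateral
diffusion cannot account for. We consider a different problem, the
stability of strongly non-uniform states of a single species. We also eliminate
the bulk and use the resulting flux as the driving term, but we do so in the
half-plane that describes the cell near a phase boundary.

Let $n\geq2$. By a \emph{convex domain} we mean a nonempty, bounded, open,
convex set $\Omega\subset\R^n$, with boundary $\Gamma$ and outer unit normal
$\nu$. We call it \emph{smooth and uniformly convex} if $\Gamma$ is of class
$C^\infty$ and has positive principal curvatures. Convex domains are compared in
the Hausdorff distance of their closures. We study the steady states of
\begin{align}
  \pd_tu&=\Delta u &&\text{in }\Omega\times(0,\infty),\label{eq:bulk}\\
  \nabla u\cdot\nu&=f(u) &&\text{on }\Gamma\times(0,\infty).\label{eq:flux}
\end{align}
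The reaction is $f=\gamma g$, where $\gamma>0$ measures its strength or,
equivalently, the size of the cell. The function $g\in C^\infty(\R)$ is bistable
and balanced, that is, for some $u_*\in(-1,1)$,
\begin{equation}\label{cdt:g}
\begin{gathered}
  g>0\ \text{ on }(-\infty,-1)\cup(u_*,1),\qquad
  g<0\ \text{ on }(-1,u_*)\cup(1,\infty),\\
  g'(\pm1)<0,\qquad \int_{-1}^1g=0.
\end{gathered}
\end{equation}
The standard example is $g(u)=u-u^3$, but we do not require $g$ to be odd. With
$F'=f$, the energy and its second variation are
\begin{equation*}
  E(u)=\frac12\int_\Omega|\nabla u|^2-\int_\Gamma F(u),\qquad
  Q_u(\xi)=\int_\Omega|\nabla\xi|^2-\int_\Gamma f'(u)\,\xi^2 .
\end{equation*}
A steady state $u$ is \emph{stable} if $Q_u\geq0$ on $H^1(\Omega)$. A function
$u\in H^1(\Omega)\cap L^\infty(\Omega)$ is a \emph{local minimizer} if
$E(u)\leq E(v)$ for all $v\in H^1(\Omega)$ with $\|v-u\|_{L^\infty}$ small.
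Local minimizers are stable steady states. We call the non-constant ones
\emph{stable patterns}. The question is whether convexity of $\Omega$ excludes
them.

We show that it does not, in any dimension. In Section \ref{sec:stab} we reduce
the existence of a stable pattern to the construction of two ordered barriers,
in a form that survives small changes of the domain. Section \ref{sec:ridge}
contains the main step, a barrier which shows that a phase boundary cannot cross
a shallow ridge of the surface. The main results are Theorem \ref{thm:main} and
Corollary \ref{cor:generic} in Section \ref{sec:patterns}. Given a smooth,
uniformly convex domain and $N$ disjoint patches on its boundary, we find
smooth, uniformly convex domains arbitrarily close to it in $C^{1,\alpha}$,
$\alpha<1$, on which all $2^N$ ways of assigning the phases $\pm1$ to the
patches are realized by local minimizers. Moreover, the convex domains with
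stable patterns include an open and dense set. We comment on the mechanism and
on the limits of the method in Section \ref{sec:discuss}.

The question goes back to the work of C\'onsul \cite{Co96}, who showed that a
ball has no stable pattern for any $f$. C\'onsul and Sol\`a-Morales
\cite{CoSo99} constructed stable patterns in domains of dumbbell type, and
C\'onsul and Jorba \cite{CoJo05} found them numerically in a square. The closest
earlier result is due to Cabr\'e, C\'onsul and Kurzke \cite{CaCoKu26}. For $n=2$
they prove the existence of stable non-constant solutions in a square and in
smooth, strictly convex approximations of it, and of arbitrarily many such
solutions in regular polygons with many sides. The observation that corners can
stabilize a phase boundary belongs to these planar works. The proof in
\cite{CaCoKu26} uses a renormalized energy that is determined by the conformal
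structure of the domain. For $n\geq3$ the situation is different, because the
phase boundary carries a line tension of order $\log\gamma$ \cite{AlBoSe98}, and
a smooth, uniformly convex surface has no stable closed minimal hypersurface. To
our knowledge no convex example was known for $n\geq3$, and the genericity
statement is new also for $n=2$. For systems, patterns caused by bulk--surface
coupling were found in \cite{LeRa05}, and the influence of the cell shape on
their position is studied in \cite{Wa26}.

\section{Stability Analysis by Barriers}\label{sec:stab}
In this section $f$ is any smooth function and $\Omega$ is a convex domain. By a
normal at $p\in\Gamma$ we mean the outer unit normal of any supporting
hyperplane at $p$. A \emph{lower barrier} for $f$ on $\Omega$ is a function $U$
that is of class $C^2$ and subharmonic in a neighborhood of $\overline\Omega$,
and satisfies
\begin{equation}\label{eq:barrier}
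  \nabla U(p)\cdot\nu<f(U(p))\qquad
  \text{for all }p\in\Gamma\text{ and all normals }\nu\text{ at }p.
\end{equation}
An \emph{upper barrier} $V$ is superharmonic and satisfies the opposite strict
inequality. The pairs $(p,\nu)$ form a compact set, so these inequalities hold
with a uniform margin.

\begin{lemma}\label{lem:open}
A barrier for $f$ on $\Omega$ is a barrier for $f$ on every convex domain that
is sufficiently close to $\Omega$.
\end{lemma}
\begin{proof}
Let $U$ be a lower barrier and let $\Omega_j\to\Omega$. For large $j$ the
function $U$ is defined and subharmonic near $\overline{\Omega_j}$. Suppose that
\eqref{eq:barrier} fails at $p_j\in\pd\Omega_j$ for a normal $\nu_j$. A
subsequence of $(p_j,\nu_j)$ converges to a pair $(p,\nu)$ with
$p\in\overline\Omega$ and $(q-p)\cdot\nu\leq0$ for all $q\in\Omega$. Hence
$p\in\Gamma$, $\nu$ is a normal at $p$, and \eqref{eq:barrier} fails there. This
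is a contradiction. Upper barriers are treated in the same way.
\end{proof}

\subsection{Local minimizers between barriers}
The use of ordered barriers to find stable states goes back to Matano
\cite{Ma79}. We use a variational form of the method, compare
\cite[Section I.2]{St08}. The short proof needs no regularity of $\Gamma$ beyond
convexity.

\begin{proposition}\label{prop:trap}
Let $U$ be a lower and $V$ an upper barrier for $f$ on $\Omega$, with $U<V$ in
$\overline\Omega$. Then $E$ attains its minimum on
\[
  K:=\{v\in H^1(\Omega):U\leq v\leq V\},
\]
and there is $\theta>0$ such that every minimizer $u$ satisfies
$U+\theta\leq u\leq V-\theta$. In particular $u$ is a local minimizer and a
stable steady state of \eqref{eq:bulk}, \eqref{eq:flux}.
\end{proposition}
\begin{proof}
A minimizer $u$ exists, since $K$ is weakly closed and bounded in $L^\infty$ and
the trace map $H^1(\Omega)\to L^2(\Gamma)$ is compact. Choose $\theta>0$ such
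that $U+2\theta\leq V$ and
\begin{equation}\label{eq:margin}
  \nabla U(p)\cdot\nu\leq f(a)-\theta\qquad
  \text{whenever }p\in\Gamma,\ |a-U(p)|\leq\theta,
\end{equation}
and such that the corresponding inequality holds for $V$. Put
$w:=(U+\theta-u)_+$. Then $u+w\in K$. Where $w>0$ we have
$\nabla u=\nabla U-\nabla w$ and $[u,u+w]\subset[U,U+\theta]$. Using
$\Delta U\geq0$ and \eqref{eq:margin} we obtain
\begin{align*}
  0\leq E(u+w)-E(u)
  &=\int_\Omega\nabla U\cdot\nabla w-\frac12\int_\Omega|\nabla w|^2
    -\int_\Gamma\big(F(u+w)-F(u)\big)\\
  &\leq-\frac12\int_\Omega|\nabla w|^2-\theta\int_\Gamma w .
\end{align*}
Therefore $w=0$. The bound $u\leq V-\theta$ follows in the same way. Thus $u$
minimizes $E$ among all $v$ with $\|v-u\|_{L^\infty}\leq\theta$. It follows that
the first variation vanishes and that $Q_u(\xi)\geq0$ for bounded
$\xi\in H^1(\Omega)$. Both properties extend to $H^1(\Omega)$ by density.
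\end{proof}

\begin{remark}\label{rem:trap}
(1) If $f=\gamma g$ with $g$ as in \eqref{cdt:g}, then $|u|\leq1$. To see this,
test the equation with $(u-1)_+$ and with $(u+1)_-$.
\medskip

\noindent(2) If $\Gamma$ is smooth, we may add lateral diffusion and replace
\eqref{eq:flux} by $\nabla u\cdot\nu-d\SL u=f(u)$. The energy then contains the
additional term $\frac d2\int_\Gamma|\nabla_\Gamma u|^2$, and we minimize among
the functions in $K$ with trace in $H^1(\Gamma)$. The estimate above acquires
the term $-d\int_\Gamma w\,\SL U-\frac d2\int_\Gamma|\nabla_\Gamma w|^2$. Hence
Proposition \ref{prop:trap} remains true if $d|\SL U|<\theta$ and
$d|\SL V|<\theta$ on $\Gamma$.
\end{remark}

\subsection{Strict stability}
The second variation at a local minimizer may be degenerate. This can be removed
by an arbitrarily small change of the reaction.

\begin{proposition}\label{prop:strict}
In the situation of Proposition \ref{prop:trap}, replace $f$ by $f+\lambda$. For
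almost every sufficiently small $\lambda\in\R$, each minimizer $u$ in $K$
satisfies $Q_u(\xi)\geq c\|\xi\|_{H^1}^2$ for some $c>0$ and all
$\xi\in H^1(\Omega)$.
\end{proposition}
\begin{proof}
For small $|\lambda|$ the functions $U,V$ are barriers for $f+\lambda$. Let
$e(\lambda)$ be the minimum of $E_\lambda(v):=E(v)-\lambda\int_\Gamma v$ over
$K$. Since $e$ is concave, for almost every $\lambda$ there is $C>0$ with
\[
  e(\lambda+\tau)\geq e(\lambda)+e'(\lambda)\tau-C\tau^2
  \qquad\text{for small }|\tau| .
\]
Let $u$ be a minimizer for such a $\lambda$. For bounded $\xi\in H^1(\Omega)$,
$a\in\R$ and small $|\tau|$ we have $u+a\tau\xi\in K$, and therefore
\[
  e(\lambda+\tau)\leq e(\lambda)-\tau\int_\Gamma u
  +\tau^2\Big(\frac{a^2}2Q_u(\xi)-a\int_\Gamma\xi\Big)+o(\tau^2).
\]
Comparison of the two inequalities gives $e'(\lambda)=-\int_\Gamma u$ and, as
$a$ is arbitrary, $(\int_\Gamma\xi)^2\leq2CQ_u(\xi)$. By density, and because
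$Q_u(|\xi|)=Q_u(\xi)$, we have $\|\xi\|_{L^1(\Gamma)}^2\leq2CQ_u(\xi)$ for all
$\xi\in H^1(\Omega)$. Suppose now that $\|\xi_j\|_{H^1}=1$ and
$Q_u(\xi_j)\to0$. By compactness of the trace, $\xi_j\to0$ in $L^2(\Gamma)$.
Then $\nabla\xi_j\to0$ in $L^2(\Omega)$, hence $\xi_j\to0$ in $H^1(\Omega)$,
which is impossible.
\end{proof}

\section{Construction of a Barrier Near a Ridge}\label{sec:ridge}
From now on $f=\gamma g$, with $g$ as in \eqref{cdt:g}.

\subsection{Elimination of the bulk in the half-plane}
For a bounded smooth function $b$ on $\R$ let $Pb$ be its bounded harmonic
extension to $\{(s,t):t>0\}$, and let
\[
  \Lambda b:=-\pd_t(Pb)(\cdot,0)
\]
be the resulting flux. The operator $\Lambda$ multiplies the mode $e^{iks}$ by
$|k|$. It is the flat counterpart of the factor $\kappa_{D,l}(0)=Dl$ through
which the bulk enters the analysis in \cite{RaRo14}. In contrast to lateral
diffusion, it acts at a distance. If $b\in C_c^\infty(\R)$ vanishes near $s$,
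the Poisson formula gives
\begin{equation}\label{eq:nonlocal}
  \Lambda b(s)=-\frac1\pi\int_\R\frac{b(s')}{(s-s')^2}\,ds'.
\end{equation}

We need two profiles. The first describes a flat phase boundary. By Cabr\'e and
Sol\`a-Morales \cite[Theorems 1.2 and 1.6]{CaSo05}, under the assumptions
\eqref{cdt:g} there is a function $\phi:\R\to(-1,1)$ with
\begin{equation}\label{eq:layer}
  \Lambda\phi=g(\phi),\qquad \phi(\pm\infty)=\pm1,\qquad
  0<\phi'(s)\leq\frac{C}{1+s^2}.
\end{equation}
Its extension $\Phi:=P\phi$ is smooth up to $\{t=0\}$ by elliptic regularity.
With $r:=1+|s|+t$ it satisfies
\begin{gather}
  |\nabla\Phi|\leq\frac Cr,\qquad|\pd_s^2\Phi|\leq\frac C{r^2},
  \label{eq:Phi1}\\
  |\Phi(s,t)-\sgn s|\leq C\,\frac{1+t}{|s|}\quad\text{for }|s|\geq1,\qquad
  1-\Phi(s,t)\geq c\,\frac t{s+t}\quad\text{for }s>0.
  \label{eq:Phi2}
\end{gather}
These estimates are derived from \eqref{eq:layer} in the appendix.

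The second profile supplies a flux near $s=-1$ without changing the boundary
values there.

\begin{lemma}\label{lem:b}
There are $b\in C^\infty(\R)$ and positive constants $c,C,r_1,r_2$ such that $b$
and $H:=Pb$ have the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $b=0$ on $J:=[-\frac32,-\frac12]$ and $b\leq0$ on $(-\infty,0]$.
\item For each $s\leq0$ we have $b(s)\leq-c$ or $\Lambda b(s)\leq-c$.
\item $|H+1|+|\nabla H|\leq C/r$ and $|\pd_s^2H|\leq C/r^2$.
\item $H(s,t)\leq-c$ if $t\geq0$ and $|(s,t)|\notin[r_1,r_2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $b_0\in C^\infty(\R)$ with $b_0=0$ on $J$, $b_0<0$ elsewhere and $b_0=-1$
outside a compact set. Take $0\leq b_1\in C_c^\infty((2,3))$ with
$b_1\not\equiv0$. By \eqref{eq:nonlocal} we have $\Lambda b_1<0$ on $J$. Hence
$b:=b_0+ab_1$ satisfies $\Lambda b<0$ on $J$ if $a$ is large. Property (a) is
clear. Property (b) holds because $\Lambda b\leq-c$ on an open neighborhood of
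$J$, and $b$ is bounded away from zero on the rest of $(-\infty,0]$. Since
$b+1\in C_c^\infty(\R)$, the function $H$ is smooth up to $\{t=0\}$, and (c)
follows from the Poisson formula. Finally (d) follows from $H(0,0)=b(0)<0$ and
(c).
\end{proof}

\subsection{The barrier}
Let $\Omega_0$ be a smooth, uniformly convex domain with boundary $\Gamma_0$.
Near $\Gamma_0$ let $y$ be the signed distance from $\Gamma_0$, positive inside,
and let $\Pi$ be the nearest point projection onto $\Gamma_0$. We fix
$y_0\in(0,\frac1{2e})$ so small that both are smooth near the tube
$T:=\{0\leq y\leq y_0\}$ and that
\begin{equation}\label{eq:y0}
  a\log(1/a)\,\max_T|\Delta y|\leq\tfrac12\qquad\text{for }0<a\leq2y_0.
\end{equation}
Let $A\subset\Gamma_0$ be a nonempty open set with smooth, nonempty boundary
$\Sigma$. We choose a smooth function $x:\Gamma_0\to[-1,1]$ that is positive in
$A$, negative outside $\overline A$, and equal to the signed geodesic distance
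from $\Sigma$ near $\Sigma$. We extend it by $x=x\circ\Pi$. Then
$|\nabla y|=1$ and $\nabla x\cdot\nabla y=0$ in $T$, and for some $x_1>0$
\begin{equation}\label{eq:metric}
  \big||\nabla x|^2-1\big|\leq Cy\qquad\text{in }T\cap\{|x|\leq x_1\}.
\end{equation}

We consider domains that arise from $\Omega_0$ by removing a thin layer below
$A$, so that a ridge forms along $\Sigma$.

\begin{proposition}\label{prop:ridge}
Let $0<\mu<1-|u_*|$ and $x_0>0$. There is $\eta_0\in(0,y_0/2)$ with the
following property. Let $\alpha\in(0,1)$ and $c_0>0$, and let
$\Omega\subset\Omega_0$ be a convex domain such that every $p\in\pd\Omega$ lies
in $\{0\leq y\leq\eta_0\}$ and falls under one of the following cases.
\begin{itemize}[leftmargin=*]
\item {\rm Case 1:} $x\geq0$ and $c_0x^{1+\alpha}\leq y\leq\eta_0x$.
\item {\rm Case 2:} $-x_0<x<0$, and $\Omega$ coincides with $\Omega_0$ near $p$.
\item {\rm Case 3:} $x\leq-x_0$.
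\end{itemize}
Then for every sufficiently large $\gamma$ there is a lower barrier $U$ for
$\gamma g$ on $\Omega$ such that
\begin{align}
  U&<1&&\text{in }\overline\Omega,\label{eq:U1}\\
  U&>1-\mu&&\text{on }\pd\Omega\cap\{x\geq0\},\label{eq:U2}\\
  U&<-1&&\text{in }\overline\Omega\setminus\big(T\cap\{x>-x_0\}\big).
  \label{eq:U3}
\end{align}
\end{proposition}
\begin{proof}
Fix $\beta\in(\alpha,1)$ and put
\[
  \eps:=\gamma^{-1},\qquad\rho:=\gamma^{-1/2},\qquad\delta:=\rho^\beta .
\]
We write $a\ll a'$ if $a/a'\to0$ as $\gamma\to\infty$. Then
\begin{equation}\label{eq:scales}
  \eps\ll\rho\ll\delta\ll\rho^\alpha,\qquad
  \log\gamma\ll\frac\delta\rho\ll\frac1\rho\ll\gamma\delta .
\end{equation}
Below, $\gamma$ is as large as needed. The constants $c,C,C_1,C_2,M$ do not
depend on $\gamma$, $\eta_0$ or $c_0$. In $T$ we define
\begin{gather*}
  W:=\Phi\Big(\frac{x+\rho}\eps,\frac y\eps\Big)
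     +\delta H\Big(\frac x\rho,\frac y\rho\Big),\qquad
  Z(y):=\int_0^y\log\frac1{a+\eps}\,da,\\
  U_1:=W-MZ(y),
\end{gather*}
with $M$ to be chosen. The phase boundary thus lies at distance about $\rho$
from the ridge, outside $A$. Note that
\begin{equation}\label{eq:Z}
  1\leq Z'\leq Z'(0)=\log\gamma,\qquad
  y\leq Z(y)\leq y\big(1+\log(1/y)\big).
\end{equation}

\emph{Step 1: The inequality in the bulk.} Put $R:=\eps+|x+\rho|+y$. Since
$\rho+|x|+y\geq R/2$, we obtain from \eqref{eq:Phi1} and Lemma \ref{lem:b}(c)
that
\begin{equation}\label{eq:W}
  |W_x|+|W_y|\leq C/R,\qquad|W_{xx}|\leq C/R^2 .
\end{equation}
By \eqref{eq:metric} we have $\big||\nabla x|^2-1\big|\leq CR$ in all of $T$,
because $R\geq x_1/2$ where $|x|\geq x_1$. As $W_{xx}+W_{yy}=0$, the Laplacian
in $\R^n$ satisfies
\[
  |\Delta W|=\big|(|\nabla x|^2-1)W_{xx}+W_x\Delta x+W_y\Delta y\big|
  \leq\frac{C_1}{y+\eps}.
\]
On the other hand, \eqref{eq:y0} gives
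\[
  -\Delta Z=\frac1{y+\eps}-Z'(y)\Delta y\geq\frac1{2(y+\eps)} .
\]
By \eqref{eq:Phi2} there is $C_2$ such that the first term of $W$ is at most
$-1+C_2(\eps+y)$ for $x\leq-x_0$. We now fix
\[
  M:=\max\{2C_1+2,\;C_2,\;12/y_0\}.
\]
Then $\Delta U_1>0$ in $T$, and $U_1\leq2-My\leq-4$ for $y\geq y_0/2$. We extend
$U_1$ smoothly across $\Gamma_0$. By continuity, $\Delta U_1>0$ also in a
neighborhood of $T$.

Let $\zeta:\R\to\R$ be smooth, convex and nondecreasing, with $\zeta(a)=a$ for
$a\geq-2$ and $\zeta$ constant on $(-\infty,-4]$. We set $U:=\zeta(U_1)$ where
$U_1$ is defined and $y\leq y_0$, and $U:=\zeta(-4)$ in the rest of $\Omega_0$.
Then $U$ is smooth and subharmonic in a neighborhood of $\overline{\Omega_0}$.

For $x\leq-x_0$ the value of $H$ in the definition of $W$ is at most $-\frac12$,
by Lemma \ref{lem:b}(c). Using $MZ\geq C_2y$ we find
\begin{equation}\label{eq:left}
  U_1\leq-1+C_2\eps-\frac\delta2\leq-1-\frac\delta4
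  \qquad\text{in }T\cap\{x\leq-x_0\}.
\end{equation}
This proves \eqref{eq:U3}.

\emph{Step 2: The choice of $\eta_0$.} At boundary points of Case 1 we have
$y/(x+\rho)\leq\eta_0$ and $\eps/(x+\rho)\leq\rho$. Hence \eqref{eq:Phi2} and
\eqref{eq:Z} yield
\[
  U_1\geq1-C(\rho+\delta+\eta_0)-M\eta_0\big(1+\log(1/\eta_0)\big).
\]
At all boundary points we have
$U_1\geq-1-C\delta-M\eta_0(1+\log(1/\eta_0))$. We choose $\eta_0$ so small that
\[
  C\eta_0+M\eta_0\big(1+\log(1/\eta_0)\big)\leq\mu/2 .
\]
Then $U_1>-2$ on $\pd\Omega$, so that $U=U_1$ near $\pd\Omega$, and
\eqref{eq:U2} holds.

\emph{Step 3: The boundary inequality in Cases 1 and 3.} In both cases
$R\geq\rho$. By \eqref{eq:W}, \eqref{eq:Z} and \eqref{eq:scales} we have
$|\nabla U|\leq C/\rho\ll\gamma\delta$. It therefore suffices to show that
\begin{equation}\label{eq:gU}
  g(U)\geq c\,\delta .
\end{equation}
Indeed, this gives $|\nabla U|<\gamma g(U)$, which is \eqref{eq:barrier} for
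every unit vector $\nu$.

In Case 3 we have $-2<U\leq-1-\delta/4$ by \eqref{eq:left}. Since
$g(a)\geq c(-1-a)$ on $[-2,-1]$, the estimate \eqref{eq:gU} follows.

In Case 1 we claim that $U\leq1-c\delta$. If $|(x,y)|/\rho\notin[r_1,r_2]$, this
follows from $\Phi<1$, $Z\geq0$ and Lemma \ref{lem:b}(d). Otherwise, since
$y\leq x$, we have $x\geq r_1\rho/2$ and $x+\rho+y\leq(2r_2+1)\rho$. Here we use
the ridge. As $y\geq c_0x^{1+\alpha}$, the second estimate in \eqref{eq:Phi2}
gives
\[
  U\leq1-c\,\frac y{x+\rho+y}+C\delta
   \leq1-c\,c_0\,\rho^\alpha+C\delta\leq1-\delta ,
\]
because $\delta\ll\rho^\alpha$. This proves the claim. By \eqref{cdt:g} we have
$g(a)\geq c(1-a)$ on $[1-\mu,1]$, so \eqref{eq:U2} and the claim imply
\eqref{eq:gU}.

\emph{Step 4: The boundary inequality in Case 2.} Now $y=0$, and the only normal
is $\nu=-\nabla y$. Put $s:=x/\rho<0$ and $\varphi:=\phi((s+1)/\rho)$. Since
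$(x+\rho)/\eps=(s+1)/\rho$, we get from \eqref{eq:layer} that
\[
  U=\varphi+\delta b(s),\qquad
  \nabla U\cdot\nu=\gamma g(\varphi)+\frac\delta\rho\,\Lambda b(s)+M\log\gamma .
\]
If $b(s)\neq0$, then $b(s)<0$ and $|s+1|>\frac12$. In this case $\varphi$ and
$\varphi+\delta b(s)$ both lie in a small neighborhood of $1$, or both in a
small neighborhood of $-1$, where $g'\leq-c$. Hence
$g(U)-g(\varphi)\geq c\,\delta|b(s)|$ for all $s<0$, and
\begin{equation}\label{eq:balance}
  \gamma g(U)-\nabla U\cdot\nu\geq
  c\,\gamma\delta\,|b(s)|-\frac\delta\rho\,\Lambda b(s)-M\log\gamma .
\end{equation}
We apply Lemma \ref{lem:b}(b). If $\Lambda b(s)\leq-c$, the right-hand side is
at least $c\delta/\rho-M\log\gamma$. If $b(s)\leq-c$, it is at least
$c\gamma\delta-C\delta/\rho-M\log\gamma$. Both quantities are positive by
\eqref{eq:scales}.

We have shown that $U$ is a lower barrier. In all three cases $U<1$ on
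$\pd\Omega$, and the maximum principle gives \eqref{eq:U1}.
\end{proof}

\begin{remark}\label{rem:upper}
The function $a\mapsto-g(-a)$ also satisfies \eqref{cdt:g}, with $-u_*$ in place
of $u_*$. If we apply Proposition \ref{prop:ridge} to it and change the sign of
the result, we obtain an upper barrier $V$ for $\gamma g$ such that $-V$
satisfies \eqref{eq:U1}--\eqref{eq:U3}.
\end{remark}

\section{Stable Patterns on Convex Domains}\label{sec:patterns}
We now produce ridges without losing convexity. Let $\Omega_0$ be smooth and
uniformly convex. We may assume that it contains the origin, and we let $G+1$ be
the square of its Minkowski functional. Then $\Omega_0=\{G<0\}$, the function
$G$ is smooth outside the origin, and $D^2G\geq c\,\mathrm{Id}$. Close to
$\Gamma_0$, the ratio $-G/y$ is bounded above and below by positive constants.

Let $A_1,\dots,A_N\subset\Gamma_0$, $N\geq2$, be nonempty open sets with smooth
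boundaries and pairwise disjoint closures. Choose $\chi_0\in C^\infty(\Gamma_0)$
that is positive exactly on $\bigcup_iA_i$ and has non-vanishing gradient on
$\bigcup_i\pd A_i$. Let $\chi\in C_c^\infty(\R^n)$ agree with $\chi_0\circ\Pi$
near $\Gamma_0$. For $\alpha\in(0,1)$ and $\eta>0$ we set
\begin{equation}\label{eq:Omega-eta}
  \Omega_\eta:=\{G+\eta\,\psi(\chi)<0\},\qquad\psi(a):=(a_+)^{1+\alpha}.
\end{equation}
Since $\psi$ is convex, we have
\begin{equation}\label{eq:hess}
  D^2\big(G+\eta\psi(\chi)\big)\geq D^2G+\eta\,\psi'(\chi)D^2\chi
  \geq(c-C\eta)\,\mathrm{Id}
\end{equation}
in the sense of distributions. For small $\eta$, therefore,
$\Omega_\eta\subset\Omega_0$ is a convex domain of class $C^{1,\alpha}$.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $g$ satisfy \eqref{cdt:g}, and let $0<\mu<1-|u_*|$. For every
sufficiently small $\eta>0$ there is $\gamma_0$ such that the following holds
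for each $\gamma\geq\gamma_0$. If $\Omega$ is $\Omega_\eta$, or any convex
domain in a neighborhood of $\Omega_\eta$ that depends on $\gamma$, then for
every $\omega\in\{-1,1\}^N$ the problem \eqref{eq:bulk}, \eqref{eq:flux} with
$f=\gamma g$ has a local minimizer $u_\omega$ with
\begin{equation}\label{eq:shape}
  |u_\omega-\omega_i|\leq\mu\qquad
  \text{a.e. on }\pd\Omega\cap\Pi^{-1}(A_i),\quad i=1,\dots,N .
\end{equation}
In particular, $\Omega$ carries at least $2^N-2$ stable patterns.
\end{theorem}
\begin{proof}
If all $\omega_i$ are equal, we take the constant $u_\omega=\omega_1$. There are
finitely many other $\omega$, so it suffices to treat one of them. Let $A^\pm$
be the union of the $A_i$ with $\omega_i=\pm1$, and let $x^\pm$ be the function
associated with $A^\pm$ in Section \ref{sec:ridge}. Since $A^+$ and $A^-$ have
disjoint closures, we can choose $x_0>0$ such that
\begin{equation}\label{eq:disjoint}
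  \{x^+>-x_0\}\cap\{x^->-x_0\}=\emptyset .
\end{equation}

We check the assumptions of Proposition \ref{prop:ridge} for $\Omega_\eta$ and
$A^+$. On $\pd\Omega_\eta$ we have $-G=\eta\psi(\chi)$. For small $\eta$ this
implies
\begin{equation}\label{eq:depth}
  c\,\eta\,\psi(\chi_0\circ\Pi)\leq y\leq C\eta\,\psi(\chi_0\circ\Pi)
  \qquad\text{on }\pd\Omega_\eta .
\end{equation}
On $\overline{A^+}$ the functions $\chi_0$ and $x^+$ are comparable. Hence, if
$\eta$ is small, $y\leq\eta_0$ on $\pd\Omega_\eta$ and the points with
$x^+\geq0$ fall under Case 1, with $c_0=c\eta$. On the open set
$\{-x_0<x^+<0\}$ we have $\chi_0\leq0$ by \eqref{eq:disjoint}, so these points
fall under Case 2. The remaining points fall under Case 3. The same argument
applies to $A^-$.

For large $\gamma$, Proposition \ref{prop:ridge} gives a lower barrier $U$
associated with $A^+$, and Remark \ref{rem:upper} gives an upper barrier $V$
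associated with $A^-$. They are ordered in $\overline{\Omega_\eta}$. Indeed, in
$T\cap\{x^+>-x_0\}$ we have $x^-\leq-x_0$ and thus $U<1<V$, and at all other
points $U<-1<V$.

Now fix $\gamma$ and let $\Omega$ be close to $\Omega_\eta$. By Lemma
\ref{lem:open}, $U$ and $V$ are barriers on $\Omega$. By continuity and
compactness we still have $U<V$ in $\overline\Omega$, as well as $U>1-\mu$ on
$\pd\Omega\cap\Pi^{-1}(\overline{A^+})$ and $V<-1+\mu$ on
$\pd\Omega\cap\Pi^{-1}(\overline{A^-})$. Proposition \ref{prop:trap} provides a
local minimizer $u_\omega$ between $U$ and $V$, and $|u_\omega|\leq1$ by Remark
\ref{rem:trap}(1). This proves \eqref{eq:shape}. Since $\mu<1$, the functions
$u_\omega$ are distinct, and they are non-constant unless all $\omega_i$ agree.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $n\geq2$, let $g$ satisfy \eqref{cdt:g}, and let $m\in\mathbb N$. Denote by
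$\mathcal P_m$ the set of convex domains in $\R^n$ that carry at least $m$
stable patterns for some $\gamma>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $\alpha\in(0,1)$, every smooth, uniformly convex domain is a
limit in $C^{1,\alpha}$ of smooth, uniformly convex domains in $\mathcal P_m$.
\item $\mathcal P_m$ contains an open and dense subset of the space of convex
domains.
\item For a generic convex domain, in the sense of Baire, the number of stable
patterns is not bounded independently of $\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a smooth, uniformly convex $\Omega_0$, choose $N$ disjoint patches with
$2^N-2\geq m$. By Theorem \ref{thm:main}, $\Omega_\eta$ is an interior point of
$\mathcal P_m$ for all small $\eta$.

Let $\psi_j$ be mollifications of $\psi$. They are smooth and convex, they are
locally bounded in $C^{1,\alpha}$ uniformly in $j$, and they converge to $\psi$
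locally uniformly. The estimate \eqref{eq:hess} holds for $\psi_j$ uniformly in
$j$. Hence the domains $\{G+\eta\psi_j(\chi)<0\}$ are smooth and uniformly
convex. They converge to $\Omega_\eta$, and so they belong to $\mathcal P_m$ for
large $j$. Their defining functions differ from $G$ by at most $C\eta$ in
$C^{1,\alpha}$. Letting $\eta\to0$ proves (i).

Smooth, uniformly convex domains are dense among all convex domains \cite{Sc14},
and $\Omega_\eta\to\Omega_0$ as $\eta\to0$. This gives (ii). The convex domains
form an open subset of the complete metric space of nonempty compact convex
sets. Thus (iii) follows from (ii) and Baire's theorem.
\end{proof}

\begin{remark}
(1) For an explicit example write $p=(p',p_n)$ and intersect the unit ball with
an ellipsoid,
\[
  \Omega=\{|p|<1\}\cap\{(1-\eta)|p'|^2+(1+\eta)p_n^2<1\}.
\]
Take $\chi_0=p_n^2-|p'|^2$ on the unit sphere and the two caps
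$A_{1,2}=\{\pm p_n>|p'|\}$. On $\pd\Omega$ the depth $y$ is comparable to
$\eta(\chi_0\circ\Pi)_+$. This can replace \eqref{eq:depth} in the proof of
Theorem \ref{thm:main}, since $x\geq x^{1+\alpha}$ on $[0,1]$. For small $\eta$
and all large $\gamma$ this domain therefore has a stable pattern with opposite
phases at the two poles.
\medskip

\noindent(2) On the smooth domains of Corollary \ref{cor:generic}(i), the
comparison principle shows that a solution of \eqref{eq:bulk}, \eqref{eq:flux}
that starts between $U$ and $V$ stays between them for all times. By Proposition
\ref{prop:strict}, for almost every small $\lambda$ the reaction
$\gamma g+\lambda$ has at least $m$ patterns with strictly positive second
variation.
\medskip

\noindent(3) By Remark \ref{rem:trap}(2), on these smooth domains the patterns
persist if a sufficiently small lateral diffusion is added.
\end{remark}

\section{Discussion}\label{sec:discuss}
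We have shown that the theorem of Casten--Holland and Matano has no analogue for
boundary reactions, in any dimension. One diffusing species with a bistable
membrane reaction can maintain a polarized state in a convex cell, and it can
store any finite number of binary states. Among convex domains this behavior is
typical. The ball is an exception, and the absence of patterns there is not
stable under $C^{1,\alpha}$-small deformations.

The mechanism can be read off from \eqref{eq:balance}. The term $M\log\gamma$
bounds the effect of curvature, including the line tension that would otherwise
move the phase boundary. The term containing $\Lambda b$ is the flux that
arrives through the bulk. Behind a ridge the membrane bends into the cell, and
the reaction there raises the bulk concentration above that of a flat layer
solution. This excess is felt at the phase boundary as a flux of order
$\delta/\rho$, which exceeds the line tension. The term containing $|b|$
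absorbs the errors away from the phase boundary, as in the barriers of Fife and
McLeod \cite{FiMc77}. As in the second instability of \cite{RaRo14}, the
decisive contribution is thus the transport through the bulk. A local operator
in place of $\Lambda$ would vanish on the interval where $b$ vanishes, and the
construction would fail.

The method needs $\alpha<1$, because the flux has to dominate $\log\gamma$. It
does not decide whether domains with stable patterns can approach the ball in
$C^2$. Nor does it decide the question for a prescribed smooth shape, such as an
ellipsoid. For the domains $\Omega_\eta$ we obtain patterns for all large
$\gamma$, whereas for each of their smooth approximations the proof covers only
a bounded range of $\gamma$.

\begin{appendix}
\section{Estimates for the Layer Solution}
We derive \eqref{eq:Phi1} and \eqref{eq:Phi2} from \eqref{eq:layer}. The
harmonic extension of $1/(1+s^2)$ is $(1+t)/(s^2+(1+t)^2)$. Hence
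\begin{equation}\label{eq:app}
  0<\pd_s\Phi=P\phi'\leq C\,\frac{1+t}{r^2}\leq\frac Cr .
\end{equation}
For $t\geq1$ we apply the gradient estimate for the harmonic function
$\pd_s\Phi$ in a disc of radius $t/2$, and obtain $|\pd_s^2\Phi|\leq C/r^2$. For
$t\leq1$ we use that $\pd_s\Phi$ satisfies the linear boundary condition
\[
  -\pd_t(\pd_s\Phi)=g'(\phi)\,\pd_s\Phi\qquad\text{on }\{t=0\},
\]
whose coefficient is bounded in $C^1(\R)$. The local Schauder estimate up to the
boundary then bounds $|\pd_s^2\Phi(s,t)|$ by a constant times the maximum of
$\pd_s\Phi$ within distance $2$ of $(s,t)$. By \eqref{eq:app} this is again at
most $C/r^2$. Since $\Phi$ is bounded and harmonic, $\pd_t\Phi\to0$ as
$t\to\infty$, and
\[
  |\pd_t\Phi(s,t)|=\Big|\int_t^\infty\pd_s^2\Phi(s,t')\,dt'\Big|\leq\frac Cr .
\]
This proves \eqref{eq:Phi1}.

Integration of \eqref{eq:layer} gives $|\phi(s)-\sgn s|\leq C/|s|$ for
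$|s|\geq1$, and \eqref{eq:Phi1} gives $|\Phi(s,t)-\phi(s)|\leq Ct/|s|$. Together
they yield the first estimate in \eqref{eq:Phi2}. Finally, $1-\phi$ is positive
and is at least $1-\phi(0)$ on $(-\infty,0)$. For $s>0$ the Poisson formula
therefore gives
\[
  1-\Phi(s,t)\geq\frac{1-\phi(0)}\pi\,\arctan\frac ts\geq c\,\frac t{s+t},
\]
which is the second estimate.
\end{appendix}

\end{document}
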